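\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ba}{\mathbf{a}}

\title{Abelian Automorphism Groups of Hypersurfaces beyond Simple Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite abelian groups acting faithfully and linearly on smooth
hypersurfaces of degree $d\ge3$ in $\PP^{N-1}$, for arbitrary $d$ and $N\ge3$.
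If a prime $p$ divides $d-1$, we prove that such a $p$-group of rank $r$ has
order dividing $(d-1)^{N-r}$ (Theorem \ref{thm:bound}), and we prove the converse
for a large class of groups of arbitrary rank (Theorem \ref{thm:converse}).
We show that non-liftable actions give no further groups unless $N=4$
(Theorem \ref{thm:diagonal}). We then classify the groups whose
$(d-1)$-primary part has rank at most two (Theorem \ref{thm:ranktwo}). This gives
all abelian groups acting linearly on smooth hypersurfaces of dimension at most
three, in every degree. Finally, the unrestricted classification problem contains
bin packing and is NP-hard (Theorem \ref{thm:packing}).
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d\ge3$ and $N\ge3$, and put $m=d-1$. A smooth complex hypersurface
$V(F)\subset\PP^{N-1}$ of degree $d$ has a finite group $\Lin(V(F))$ of linear
automorphisms. This is its full automorphism group when $N\ge4$ and
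$(d,N)\ne(4,4)$, by Matsumura and Monsky \cite{MM}. We ask which finite abelian
groups occur as subgroups of $\Lin(V(F))$.

\smallskip

Gonz\'alez-Aguilera and Liendo \cite{GL} studied automorphisms of prime power order.
Zheng \cite{Zhe} determined the orders of all linear automorphisms. More generally,
he treated the abelian groups satisfying two hypotheses: the action lifts to
$\GL(N,\CC)$, and the Sylow subgroups at the primes dividing $d-1$ are cyclic.
Every such group embeds in the diagonal automorphism group of a \emph{simple}
polynomial, that is, a sum of Klein polynomials and chains. Without these hypotheses,
classifications are known for individual pairs $(d,N)$. Examples are quintic, cubic and
quartic threefolds \cite{OY,WY,Zhu}, quartic surfaces \cite{PZ} and cubic fourfolds
\cite{May,PZ,FWZ}. For all $(d,N)$, Gorinov \cite{Gor} gives an explicit multiple of
$|\Lin(V(F))|$, and liftability is studied in \cite{GLM}.

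\smallskip

This paper addresses both hypotheses, for arbitrary $(d,N)$. The first can be removed.
For $N\ne4$, an abelian group that acts on a smooth hypersurface also acts diagonally on
one of the same degree and dimension. For $N=4$ we determine the additional groups
(Theorem \ref{thm:diagonal}).

\smallskip

The second hypothesis is essential. Our basic result (Theorem \ref{thm:bound}) is that,
for a prime $p\mid d-1$, an abelian $p$-subgroup $P\subset\Lin(V(F))$ of rank $r$ satisfies
\[
|P|\ \text{ divides }\ (d-1)^{N-r}.
\]
This is sharp. It is the only obstruction when the cyclic factors of $P$ have distinct
lengths in the sense of Section \ref{sec:notation}, under a condition on $d$ which, for
fixed $N$, excludes only a set of degrees of density zero (Theorem \ref{thm:converse}).
We use the bound to classify, for all $(d,N)$, the abelian groups whose $(d-1)$-primary
part has rank at most two (Theorem \ref{thm:ranktwo}). The rank condition is automatic
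for $N\le5$, so this settles the question for surfaces and threefolds of every degree.
Whenever $d-1$ is composite, the answer contains groups that do not come from simple
polynomials.

\smallskip

We do not obtain a complete list in rank three or more. We prove that any such list must
encode a hard combinatorial problem. When $d-1$ is a prime power, the groups in an explicit
family act exactly when an associated bin packing problem has a solution
(Theorem \ref{thm:packing}).

\smallskip

There are two new ingredients. The first is the proof of the bound. An induction on the
number of variables reduces it to the case where the elements of order $p$ generate a
reflection group. There we compute the Euler characteristic of the part of the Milnor fibre
on which the group acts freely. (Euler characteristics of fixed loci are a classical tool
for symmetries of Milnor fibres; see Wall \cite{Wal}.) The second is a family of smooth
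polynomials, which we call forks, attached to factorizations of $d-1$. They consist of
several chains with a common end, joined by binomials. A different enlargement of the class
of simple polynomials, for $d=3$, appears in \cite{PZ}.

\smallskip

Section \ref{sec:notation} sets up notation and separates the primes dividing $d-1$ from
the others. Section \ref{sec:bound} proves the bound, and Section \ref{sec:forks} contains
the constructions. The classification theorems are in Section \ref{sec:classification},
and the application to bin packing is in Section \ref{sec:packing}.

\section{Notation and Preliminary Results}\label{sec:notation}

\subsection{Groups and Polynomials}
The rank $\rk G$ of a finite abelian group is its least number of generators. We write
$G\preceq H$ if $G$ is isomorphic to a subgroup, equivalently to a quotient, of $H$. In that
case the invariant factors of $G$, in decreasing order, divide those of $H$.

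Write $G=G_m\oplus G'$, where $G_m$ is the sum of the Sylow subgroups at the primes dividing
$m=d-1$. We call $G$ \emph{$m$-primary} if $G=G_m$. If $n$ divides a power of $m$, its
\emph{length} $\ell(n)$ is the least $\ell\ge0$ with $n\mid m^\ell$. For an $m$-primary group
$P$ with invariant factors $n_1,\dots,n_r$, put
\[
L(P)=\sum_{j=1}^r\ell(n_j)=\sum_{k\ge0}\rk(m^kP).
\]
By the second expression, $P\preceq\bigoplus P_i$ implies $L(P)\le\sum L(P_i)$.

\smallskip

All polynomials are homogeneous of degree $d$. We call $F$ \emph{smooth} if the origin is
its only critical point. Let $H_F$ be the group of diagonal matrices fixing $F$. It contains
the group $\mu_d$ of scalar $d$-th roots of unity, and we put $G_F=H_F/\mu_d$.

\begin{defn}
A finite abelian group $G$ is \emph{realizable} for $(d,N)$ if it embeds in $\Lin(V(F))$ for
some smooth $F$ in $N$ variables. It is \emph{diagonally realizable} if $G\preceq G_F$ for
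some such $F$.
\end{defn}

A sum $F_1\oplus F_2$ of smooth polynomials in disjoint variables is smooth, and
$H_{F_1\oplus F_2}=H_{F_1}\times H_{F_2}$. In particular
$G_F\preceq H_F\cong G_{F\oplus z^d}$. To realize a group diagonally, it therefore suffices to
use at most $N$ variables.

Following \cite{Zhe}, a \emph{simple} polynomial is a sum of polynomials of the forms
\[
K_a=x_1^mx_2+x_2^mx_3+\dots+x_a^mx_1,\qquad
T_{b+1}=x_1^mx_2+\dots+x_b^mz+z^d.
\]
These are smooth, and $K_1=x_1^d$. One has $H_{K_a}\cong\ZZ/M_a$ with $M_a=|1-(1-d)^a|$, and
$H_{T_{b+1}}\cong\ZZ/d\oplus\ZZ/m^b$. For a nonempty list $\ba=(a_1,\dots,a_t)$ of positive
integers, put $|\ba|=\sum a_i$ and
\[
D(\ba)=G_{K_{a_1}\oplus\dots\oplus K_{a_t}}
\cong\Big(\bigoplus_i\ZZ/M_{a_i}\Big)\Big/\big\langle(M_{a_1}/d,\dots,M_{a_t}/d)\big\rangle.
\]
Then $D(\ba)\preceq D(\ba,1)\cong\bigoplus\ZZ/M_{a_i}$.

\begin{rmk}\label{rmk:attach}
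In $K_{a_1}\oplus\dots\oplus K_{a_t}$, replace some summands $K_1$ by smooth polynomials $F_j$
such that $H_{F_j}$ contains an $m$-primary group $P_j$. Since
$H_{F_j}\supset\mu_d\times P_j$, the resulting polynomial $F$ satisfies
$D(\ba)\oplus\bigoplus P_j\preceq G_F$.
\end{rmk}

\subsection{Systems of Weights}
We use the following classical criterion; see \cite{KS} and
\cite[Lemma 2.1 and Theorem 2.2]{HK}. A set $R$ of monomials of degree $d$ has a smooth linear
combination if and only if, for every nonempty set $I$ of variables, one of the following holds:
\begin{itemize}
\item $R$ contains a monomial in the variables of $I$;
\item there are at least $|I|$ variables $x_j\notin I$ for which $R$ contains the product of
$x_j$ with a monomial in the variables of $I$.
\end{itemize}

A \emph{system} in a finite abelian group $A$ is a list $w_1,\dots,w_N$ of elements, called
weights, that generate $A$. Repetitions are allowed. A system is the same as a faithful diagonal
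action of $\Hom(A,\CC^\times)$ on $\CC^N$. It is \emph{smooth} if this action fixes a smooth
polynomial.

A set $I$ of indices is \emph{free} if there is no relation $\sum_{i\in I}\alpha_iw_i=0$ with
integers $\alpha_i\ge0$ of sum $d$. An index $j$ is a \emph{target} of $I$ if
$w_j+\sum_{i\in I}\alpha_iw_i=0$ for some integers $\alpha_i\ge0$ of sum $m$. The targets of a
free set lie outside it. So the criterion becomes:
\begin{equation}\label{eq:criterion}
\text{a system is smooth}\iff\text{every free set $I$ has at least $|I|$ targets.}
\end{equation}

\begin{lem}\label{lem:basic}
Let $w_1,\dots,w_N$ be a smooth system in $A$.
\begin{enumerate}[(1)]
\item Each $-mw_i$ is a weight.
\item The weights lying in a subgroup of $A$ form a smooth system in the group they generate.
\item $N\ge2\rk A_m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\{i\}$ is free, it has a target. Otherwise $dw_i=0$ and $-mw_i=w_i$.

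(2) The targets of a set of weights lie in the subgroup generated by that set.

(3) Let $p\mid m$ and let $(w_i)_{i\in I}$ be a basis of $A/pA$. In a relation among these
weights, all coefficients are divisible by $p$. Since $p\nmid d$, the set $I$ is free, so it has
$|I|$ targets outside $I$.
\end{proof}

\begin{lem}\label{lem:layers}
Let $S$ be a nonempty generating subset of an $m$-primary group $P$. Suppose that $S$ contains a
generator of $\langle mx\rangle$ for each $x\in S$. Then $S\cap m^kP$ generates $m^kP$, and at
least $\rk(m^kP)$ elements of $S$ lie in $m^kP\setminus m^{k+1}P$. Moreover $|S|\ge L(P)+1$.
\end{lem}
\begin{proof}
The first assertion follows by induction on $k$. The second holds because $m^{k+1}P$ lies in the
Frattini subgroup of $m^kP$. For the last, sum over $k$ and note that $0\in S$.
\end{proof}

The next proposition refines the decomposition into Klein cycles used in \cite{Zhe}. Let $F$ be
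smooth in $N$ variables, let $\mu_d\subset Z\subset H_F$ be a subgroup, and put $G=Z/\mu_d$. The
coordinates define a smooth system $w_1,\dots,w_N$ in the character group $A$ of $Z$. Let $w_j'$ be
the component of $w_j$ in $A'$; we say that $w_j$ lies \emph{over} $w_j'$. By Lemma
\ref{lem:basic}(1), multiplication by $-m$ permutes the set $\{w_j'\}$. Denote its cycles by
$O_1,\dots,O_t$, and put $a_i=|O_i|$ and $\ba=(a_1,\dots,a_t)$. Let $N_i$ be the number of indices
$j$ with $w_j'\in O_i$. Let $P_i\subset A_m$ be generated by the $m$-primary components of the
corresponding weights.

\begin{prop}\label{prop:cycles}
With this notation:
\begin{enumerate}[(1)]
\item $G'\preceq D(\ba)$ and $G_m\preceq\bigoplus P_i$.
\item At least $a_i(L(P_i)+1)$ distinct weights lie over $O_i$.
\item If $a_i=1$, then $P_i$ has a smooth system of $N_i$ weights.
\item $d\sum_jw_j'=0$.
\end{enumerate}
\end{prop}
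\begin{proof}
Restriction to $\mu_d$ gives a map $A\to\ZZ/d$ that kills $A_m$ and sends every weight to $1$.
Its kernel is dual to $G$. The $P_i$ generate $A_m\cong G_m$. Choose $c_i\in O_i$. These elements
generate $A'$, and $M_{a_i}c_i=0$. Hence there is a surjection $\bigoplus\ZZ/M_{a_i}\to A'$
compatible with the maps to $\ZZ/d$. Taking kernels and dualizing proves (1).

Suppose $O_i=\{c\}$, so that $dc=0$. Every target of a set of weights over $c$ lies over $c$. For
such sets, freeness and the targets over $c$ depend only on the $m$-primary components. Thus
\eqref{eq:criterion} gives (3), and Lemmas \ref{lem:basic}(1) and \ref{lem:layers} give (2) in
this case.

Suppose $a_i\ge2$. For $c\in O_i$ and a subgroup $B\subset A_m$, let $I(c,B)$ be the set of
indices with $w_j\in c+B$. This set is free, since $dc\ne0$, and its targets lie in $I(-mc,B)$. So
$|I(c,B)|\le|I(-mc,B)|$. Going around the cycle, we see that $|I(c,B)|$ does not depend on
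$c\in O_i$. The case $B=A_m$ shows that $\sum w_j'$ is fixed by $-m$, which is (4).

By induction on $|B|$, the number of weights over $c$ whose $m$-primary component generates $B$ is
also independent of $c\in O_i$. Let $S_c$ be the set of $m$-primary components of the weights over
$c$. It follows that $S_c$ generates $P_i$. If $x\in S_c$, then $-mx\in S_{-mc}$, so $S_c$ also
contains a generator of $\langle mx\rangle$. Lemma \ref{lem:layers} gives $|S_c|\ge L(P_i)+1$ for
every $c\in O_i$, proving (2).
\end{proof}

\section{A Divisibility Theorem}\label{sec:bound}

In this section $p$ is a prime dividing $m$, and $v=v_p(m)$.

\begin{prop}\label{prop:bound}
If an abelian $p$-group $A$ of rank $r$ has a smooth system of $N$ weights, then
$|A|\le p^{v(N-r)}$.
\end{prop}
\begin{proof}
We use induction on $N$, and may assume $r\ge1$. Number the weights so that $w_1,\dots,w_r$ give
a basis of $A/pA$.

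Suppose first that a further weight, say $w_{r+1}$, lies outside $pA$. After renumbering the
basis, both $w_1$ and $w_{r+1}$ lie outside the subgroup $pA+\langle w_2,\dots,w_r\rangle$. The
weights in this subgroup form a smooth system of at most $N-2$ weights in some group $B$. This
group contains $w_2,\dots,w_r$, so $\rk B\ge r-1$. It contains $mA$ by Lemma \ref{lem:basic}(1),
so $A/B$ is cyclic of order at most $p^v$. By induction,
\[
|A|\le p^v|B|\le p^v\cdot p^{v(N-2-(r-1))}=p^{v(N-r)}.
\]

Now suppose that $w_j\in pA$ for all $j>r$. Let $H=\Hom(A,\CC^\times)$, and let $F$ be a smooth
$H$-invariant polynomial. The subgroup $H[p]$ is dual to $A/pA$. It multiplies $x_1,\dots,x_r$ by
arbitrary $p$-th roots of unity and fixes the other coordinates. A nontrivial stabilizer in $H$
contains an element of order $p$, so $H$ acts freely on
\[
U=\{x\in\CC^N: F(x)=1,\ x_1\cdots x_r\ne0\}.
\]
Hence $|A|$ divides the Euler characteristic $\chi(U)$.

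For $j\le r$, the variable $x_j$ occurs in $F$ only through $x_j^p$, so
$\partial F/\partial x_j$ vanishes where $x_j=0$. Therefore, for each $J\subset\{1,\dots,r\}$,
the restriction of $F$ to $\{x_j=0:j\in J\}$ is smooth. The Milnor fibre of a smooth polynomial in
$k$ variables has Euler characteristic $1-(-m)^k$, by \cite{MO}. Inclusion and exclusion gives
\[
\chi(U)=\sum_{J}(-1)^{|J|}\big(1-(-m)^{N-|J|}\big)
=-(-m)^{N-r}(-m-1)^r=\pm\,m^{N-r}d^{\,r}.
\]
Since $p\nmid d$, the proposition follows.
\end{proof}

\begin{thm}\label{thm:bound}
Let $p$ be a prime dividing $d-1$, and let $P$ be an abelian $p$-group of rank $r$ that is
realizable for $(d,N)$. Then $2r\le N$, and $|P|$ divides $(d-1)^{N-r}$.
\end{thm}
\begin{proof}
Let $P\subset\Lin(V(F))$. The matrices that fix $F$ and induce elements of $P$ form a central
extension of $P$ by $\mu_d$. Since $p\nmid d$, a Sylow $p$-subgroup of this extension is
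isomorphic to $P$. Diagonalize it, and apply Lemma \ref{lem:basic}(3) and Proposition
\ref{prop:bound}.
\end{proof}

For $1\le r\le N/2$, the bound is attained by any sum of $r$ chains $T_{b+1}$ with $b\ge1$ that
has $N$ variables in total.

\section{Fork Polynomials}\label{sec:forks}

Both constructions of this section rest on the following lemma.

\begin{lem}\label{lem:chains}
Let $y_1,\dots,y_r$ be a system in a group $B$ with $mB=0$. Let $k_j$ be the index of
$\langle y_1,\dots,y_{j-1}\rangle$ in $\langle y_1,\dots,y_j\rangle$. Let $s\ge1$, and suppose
that every free set of this system has at most $s$ elements. Then for any $b_1>\dots>b_r\ge1$
there is a smooth polynomial $F$ in $s+\sum b_j$ variables with
\[
\bigoplus_{j=1}^r\ZZ/k_jm^{b_j-1}\preceq H_F.
\]
\end{lem}
\begin{proof}
The group $B$ has a presentation with relations $k_jy_j=\sum_{i<j}c_{ji}y_i$. Let $A$ have
generators $u_1,\dots,u_r$ and the same relations, with $y_j$ replaced by $(-m)^{b_j-1}u_j$. Every
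relation among the $y_j$ in $B$ then holds in $A$.

For $i<j$, the number $k_jm^{b_j-1}$ divides $m^{b_i-1}$, because $k_j\mid m$ and $b_i>b_j$. So the
$j$-th relation of $A$ has the form
\[
k_jm^{b_j-1}\Big(u_j+\sum_{i<j}c_{ji}'u_i\Big)=0,\qquad c_{ji}'\in\ZZ.
\]
A triangular change of generators gives $A\cong\bigoplus\ZZ/k_jm^{b_j-1}$.

Take as weights $s$ copies of $0$, together with the $r$ chains
\[
u_j,\ -mu_j,\ \dots,\ (-m)^{b_j-1}u_j.
\]
A free set $I$ contains none of the $s$ zeros and no two consecutive members of a chain. It
contains at most $s$ last members of chains. Every other member of $I$ has its successor as a
target. If $I$ contains a last member, then all $s$ zeros are targets, since $my_j=0$. Thus $I$ has
at least $|I|$ targets, and the system is smooth by \eqref{eq:criterion}.
\end{proof}

\begin{prop}\label{prop:fork}
Let $k_1,\dots,k_r$ be positive integers whose product divides $m$, and let $b_1>\dots>b_r\ge1$.
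There is a smooth polynomial $F$ in $1+\sum b_j$ variables with
$\bigoplus\ZZ/k_jm^{b_j-1}\preceq H_F$.
\end{prop}
\begin{proof}
Choose $y_j\in\ZZ/m$ as follows. Its $p$-component is zero if $p\nmid k_j$, and has order
$p^{v_p(k_1\cdots k_j)}$ otherwise. Then $\langle y_1,\dots,y_j\rangle$ has order $k_1\cdots k_j$.

Let $i<j$. At each prime, the components of $y_i$ and $y_j$ are both zero or have different
orders. Hence $y_j-y_i$ generates $\langle y_i,y_j\rangle$, and $y_j=\alpha_{ij}(y_j-y_i)$ for some
$0\le\alpha_{ij}<m$. This says that $\alpha_{ij}y_i+(d-\alpha_{ij})y_j=0$. So no pair is free, and
Lemma \ref{lem:chains} applies with $s=1$.
\end{proof}

We call such a polynomial a \emph{fork}. The proof uses only the monomials of
\[
z^d+\sum_{j=1}^r\big(x_{j,1}^mx_{j,2}+\dots+x_{j,b_j}^mz\big)
+\sum_{i<j}\lambda_{ij}\,x_{i,b_i}^{\alpha_{ij}}x_{j,b_j}^{d-\alpha_{ij}},
\]
so one may take this polynomial with general coefficients $\lambda_{ij}$.

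\begin{rmk}
Let $k\mid m$ with $1<k<m$. The fork with $(k_1,k_2)=(k,m/k)$ and $(b_1,b_2)=(2,1)$ realizes
$\ZZ/km\oplus\ZZ/(m/k)$ on a surface. No simple polynomial in four variables does so: the only one
whose group has noncyclic $m$-primary part is $T_2\oplus T_2$, where that part is $(\ZZ/m)^2$. The
first example is $\ZZ/8\oplus\ZZ/2$, acting on the quintic surface
\[
x^4y+y^4z+w^4z+z^5+\lambda y^3w^2=0.
\]
\end{rmk}

Allowing $s>1$ gives a converse to Theorem \ref{thm:bound}.

\begin{thm}\label{thm:converse}
Let $p$ be a prime dividing $d-1$, and let $v=v_p(d-1)$. Let $P=\bigoplus_{j=1}^r\ZZ/p^{e_j}$, where
$e_j\ge1$ and the lengths $b_j=\lceil e_j/v\rceil$ are pairwise distinct. Assume that $v\le2$ or
that $(r-1)p^v\le d-1$. Then $P$ is realizable for $(d,N)$ if and only if
\[
e_1+\dots+e_r\le v(N-r).
\]
\end{thm}
\begin{proof}
Necessity is Theorem \ref{thm:bound}. For sufficiency, assume $b_1>\dots>b_r$ and put
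$f_j=e_j-v(b_j-1)$, so that $1\le f_j\le v$. Let $s=\lceil\sum f_j/v\rceil$. The inequality says
that $N\ge s+\sum b_j$. It therefore suffices to find a smooth $F$ in $s+\sum b_j$ variables with
$P\preceq H_F$.

If $v\le2$, the $f_j$ can be divided into $s$ groups, each of sum at most $v$. Take the sum of the
corresponding forks, with $k_j=p^{f_j}$.

Now assume $(r-1)p^v\le m$. Define $g_j\in\{1,\dots,v\}$ by $g_j\equiv f_1+\dots+f_j\pmod v$. If
$g_j=v$ for some $j<r$, we treat the first $j$ factors and the remaining factors separately and add
the two polynomials. So we may assume $g_j<v$ for $j<r$. Call an index $j\ge2$ a \emph{carry} if
$g_{j-1}+f_j>v$. There are exactly $s-1$ carries.

We construct groups $B_1\subset\dots\subset B_r$ killed by $p^v$, together with elements
$z_j\in B_j$ killed by $p^{g_j}$. Let $B_1$ be cyclic of order $p^{f_1}$, with generator $y_1=z_1$.
We obtain $B_j$ from $B_{j-1}$ by adjoining a generator $y_j$ with one relation:
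\begin{align*}
p^{f_j}y_j&=z_{j-1}, & z_j&:=y_j &&\text{if $j$ is not a carry},\\
p^{f_j}y_j&=p^{g_j}z_{j-1}, & z_j&:=z_{j-1}-p^{v-g_{j-1}}y_j &&\text{if $j$ is a carry}.
\end{align*}
In the first case $g_j=g_{j-1}+f_j$, and in the second $g_j=g_{j-1}+f_j-v$. In both cases it follows
that $p^vy_j=0$ and $p^{g_j}z_j=0$. Also $[B_j:B_{j-1}]=p^{f_j}$. By Lemma \ref{lem:chains}, it
remains to show that a set $I$ of $s+1$ indices is not free.

We claim that $I$ contains two non-carries $i<j$ together with all the carries between them. Indeed,
$I$ contains $k\ge2$ non-carries. If each of the $k-1$ gaps between them contained a carry missing
from $I$, we would have $|I|\le k+(s-1)-(k-1)=s$.

Let $W$ be generated by $y_j$ and the $y_l$ for the carries $l$ between $i$ and $j$. Then
$z_{j-1}=p^{f_j}y_j\in pW$. For $i<l<j$, the element $z_{l-1}$ equals $p^{f_l}z_l$ if $l$ is not a
carry, and $z_l+p^{v-g_{l-1}}y_l$ if it is. Since $g_{l-1}<v$, descending induction gives
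$y_i=z_i\in pW$.

We thus have a relation supported on $I$ whose coefficient sum is prime to $p$. After multiplying it
by a unit modulo $p^v$, we may assume that the sum is congruent to $d$. Reduce all coefficients
except that of $y_i$ to the interval $[0,p^v)$. Their sum is at most $(r-1)p^v<d$. So we can choose a
nonnegative coefficient for $y_i$, in its class modulo $p^v$, that makes the total equal to $d$.
Hence $I$ is not free.
\end{proof}

\section{Abelian Automorphism Groups}\label{sec:classification}

We first remove the liftability hypothesis.

\begin{thm}\label{thm:diagonal}
A finite abelian group $G$ is realizable for $(d,N)$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $G$ is diagonally realizable for $(d,N)$;
\item $N=4$, $d$ is even, and $G\preceq(\ZZ/2)^4$ or $G\preceq(\ZZ/2)^2\oplus\ZZ/(d-2)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $d$ be even. On the Fermat surface, the even sign changes and the Klein four-group of
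permutations generate $(\ZZ/2)^4$. On $K_2\oplus K_2$, the diagonal copy of $H_{K_2}$, the sign change
on one summand and the exchange of the summands generate $\ZZ/(d-2)\oplus(\ZZ/2)^2$. So the groups in
(ii) are realizable.

Conversely, let $G\subset\Lin(V(F))$. Let $\widetilde G$ be the group of matrices that fix $F$ and
induce elements of $G$, and let $Z$ be its centre, which we diagonalize. If $Z=\widetilde G$, then (i)
holds. Otherwise, commutators define a nondegenerate alternating pairing on $\widetilde G/Z$ with
values in $\mu_d$. Hence
\[
\widetilde G/Z\cong(\ZZ/e_1\oplus\dots\oplus\ZZ/e_k)^2,\qquad
1<e_k\mid\dots\mid e_1\mid d,\quad k\ge1.
\]
Put $e=e_1$ and $h=e_1\cdots e_k$. An element outside $Z$ is conjugate to a nontrivial scalar multiple
of itself, so it has trace zero on every subrepresentation of $\CC^N$. By orthogonality of characters,
every irreducible constituent has dimension $h$. Thus each weight of $Z$ occurs at least $h$ times.

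Apply Proposition \ref{prop:cycles} to $C=Z/\mu_d$. We have $C_m=G_m$ and
$G'/C'\cong\widetilde G/Z$. We obtain a list $\ba=(a_1,\dots,a_t)$ such that
\begin{equation}\label{eq:room}
C'\preceq D(\ba),\qquad N\ge h(u+L),\qquad\text{where } u=|\ba|,\ L=L(G_m).
\end{equation}

\smallskip\noindent
\emph{Claim.} There is a list $\ba'$ with $G'\preceq D(\ba')$ and $|\ba'|\le hu$, except possibly when
$e=2$ and $(k,\ba)$ is $(1,(1))$, $(1,(2))$ or $(2,(1))$. In these three cases $G'$ embeds in
$(\ZZ/2)^2$, $(\ZZ/2)^2\oplus\ZZ/(d-2)$ and $(\ZZ/2)^4$ respectively, and there is a list $\ba'$
containing $1$ with $G'\preceq D(\ba')$ and $|\ba'|=hu+1$.

\smallskip

The claim implies the theorem. Add to the Klein polynomials of $\ba'$ one chain $T_{\ell(n)+1}$ for each
invariant factor $n>1$ of $G_m$. The chains use at most $2L\le hL$ variables. Outside the three cases,
\eqref{eq:room} and Remark \ref{rmk:attach} give (i). In the three cases, if $L>0$, one chain can replace
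an existing summand $K_1$; this saves a variable and again gives (i). If $L=0$, then (i) holds unless
$N=hu$. As $N\ge3$, this leaves only the groups in (ii).

\smallskip

We prove the claim. For $b\mid d$ we have $M_{ab}/M_a\equiv\pm b\pmod d$, and so
\begin{equation}\label{eq:multiply}
bM_a\mid M_{ab}.
\end{equation}
Let $q\mid e$ be a prime, and put $w=v_q(d)$ and $\varepsilon=v_q(e)\le w$. Let $\xi_1\ge\dots\ge\xi_t$ be
the numbers $v_q(M_{a_i})$ in decreasing order. The cyclic factors of the Sylow subgroup $D(\ba)_q$ have
orders $q^{\xi_1},\dots,q^{\xi_{t-1}},q^{\xi_t-w}$. Write $G_q=\bigoplus\ZZ/q^{\gamma_i}$ with
$\gamma_1\ge\gamma_2\ge\cdots$. Since $q^\varepsilon G_q\subset C_q$, we get
\begin{equation}\label{eq:exponents}
\gamma_i\le\xi_i+\varepsilon\ \ (i<t),\qquad \gamma_t\le\xi_t,\qquad \gamma_i\le w\ \ (i>t).
\end{equation}

Fix one prime $p\mid e$, let $e_0$ be the prime-to-$p$ part of $e$, and choose an entry $a_0$ of $\ba$
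minimizing $v_p(M_{a_0})$. Form $\ba'$ by multiplying this entry by $e_0$, multiplying the other entries by
$e$, and appending $j\ge1$ entries equal to $1$. By \eqref{eq:multiply} and \eqref{eq:exponents}, we have
$G'\preceq D(\ba')$ provided that
\begin{equation}\label{eq:rank}
\rk G_q\le t+j-1\quad\text{for all primes } q\mid e.
\end{equation}
(At the other primes $G_q=C_q$.) The inequality $|\ba'|\le hu$ reads
\begin{equation}\label{eq:cost}
(h-e)u+a_0(e-e_0)\ge j.
\end{equation}
Now $\rk G_q\le\rk D(\ba)_q+2k$. So \eqref{eq:rank} holds with $j=2k$ if $a_0=1$, and with $j=2k+1$
otherwise. Also $e-e_0\ge1$, with $e-e_0\ge2$ if $e\ge3$, and $h-e\ge e(k-1)$. It follows that
\eqref{eq:cost} holds in each of these cases:
\begin{itemize}
\item $k=1$ and $e\ge3$, since the left side is at least $2a_0$;
\item $k\ge2$ and $u\ge2$, since it is at least $4(k-1)+1\ge2k+1$;
\item $k\ge2$, $u=1$ and $e\ge3$, since it is at least $3(k-1)+2\ge2k$;
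\item $k\ge3$, $u=1$ and $e=2$, since it equals $2^k-1\ge2k$.
\end{itemize}
If $k=2$, $u=1$ and $e=2$, then $G'\cong(\ZZ/2)^4\preceq D(1,1,1,1,1)$.

There remains the case $k=1$, $e=2$. If $\rk G_2\le\rk C_2+1$, we may take $j=1$ when $a_0=1$ and $j=2$
otherwise; then \eqref{eq:rank} and \eqref{eq:cost} hold. If $\rk G_2=\rk C_2+2$, then
$G'\cong C'\oplus(\ZZ/2)^2$, because $[G':C']=4$. So $G'\preceq D(\ba,1,1,1)$, and $G'\preceq D(\ba,1,1)$ if
$\ba$ contains $1$. This gives a list of sum at most $2u$, unless $\ba=(1)$ or $(2)$, where it gives one of
sum $2u+1$. The claim follows.
\end{proof}

Now let $G_m\cong\ZZ/n_1\oplus\ZZ/n_2$ with $n_2\mid n_1$, and put $\ell_i=\ell(n_i)$. For $n_i>1$, define
\[
k_i=n_i/\gcd(n_i,m^{\ell_i-1}),
\]
which is a divisor of $m$. Set
\[
\sigma(G)=
\begin{cases}
0&\text{if } n_1=1,\\
1&\text{if } n_1>n_2=1,\text{ or if } \ell_1>\ell_2\ge1\text{ and } k_1k_2\mid m,\\
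2&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{thm:ranktwo}
Let $G$ be a finite abelian group with $\rk G_m\le2$. Then $G$ is diagonally realizable for $(d,N)$ if and only
if there is a list $\ba$, with at least $\sigma(G)$ entries equal to $1$, such that
\[
G'\preceq D(\ba)\qquad\text{and}\qquad|\ba|+\ell_1+\ell_2\le N.
\]
In that case $G\preceq G_F$ for a sum $F$ of a simple polynomial and at most one fork, in $N$ variables. The only
other realizable groups with $\rk G_m\le2$ are those in Theorem \ref{thm:diagonal}(ii).
\end{thm}
\begin{proof}
Suppose $\ba$ is given. If $\sigma(G)=\rk G_m$, replace $\sigma(G)$ summands $K_1$ by the chains $T_{\ell_i+1}$.
Otherwise $\sigma(G)=1$ and $\rk G_m=2$. In this case replace one summand $K_1$ by the fork with data $(k_1,k_2)$
and $(\ell_1,\ell_2)$, noting that $n_i\mid k_im^{\ell_i-1}$. Remark \ref{rmk:attach} shows that $G$ is diagonally
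realizable.

Conversely, suppose $G\subset G_F$, and use the notation of Proposition \ref{prop:cycles}. Since
$\ell_1+\ell_2=L(G_m)\le\sum L(P_i)$, part (2) gives $N\ge\sum a_i+\ell_1+\ell_2$. Append entries $1$ to
$(a_1,\dots,a_t)$ until the sum is $N-\ell_1-\ell_2$. The resulting list $\ba$ satisfies $G'\preceq D(\ba)$. The
number $s$ of its entries equal to $1$ satisfies
\begin{equation}\label{eq:ones}
s=N-L(G_m)-\sum_{a_i\ge2}a_i\ \ge\ \sum_{a_i=1}\big(N_i-L(P_i)\big)+\sum_{a_i\ge2}L(P_i),
\end{equation}
where the sums run over the original cycles. Every term on the right is nonnegative, and it is positive if
$P_i\ne0$. So $s\ge1$ when $G_m\ne0$. It remains to show that $\sigma(G)=1$ when $s=1$ and $\rk G_m=2$.

In this case exactly one $P_i$ is nonzero, and it equals $A_m\cong G_m$. Call it $P$. Since $L(P)\ge2$, inequality
\eqref{eq:ones} forces $a_i=1$ and $N_i=L(P)+1$. Thus $P$ has a smooth system of $\ell_1+\ell_2+1$ weights.

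Suppose $\ell_1=\ell_2=\ell$. By Lemma \ref{lem:layers}, at least $2(\ell-1)$ weights lie outside $m^{\ell-1}P$, and
the remaining ones generate this subgroup. So a group of rank two has a smooth system of at most three weights. This
contradicts Lemma \ref{lem:basic}(3). Hence $\ell_1>\ell_2$.

Finally, let $p$ divide both $k_1$ and $k_2$. Projecting the weights gives a smooth system in the Sylow subgroup $P_p$,
which has rank two. Proposition \ref{prop:bound} gives
\[
v_p(k_1k_2)+v_p(m)(\ell_1+\ell_2-2)=v_p(n_1n_2)\le v_p(m)(\ell_1+\ell_2-1).
\]
Thus $v_p(k_1k_2)\le v_p(m)$. At the other primes this inequality holds because $k_i\mid m$. Hence $k_1k_2\mid m$ and
$\sigma(G)=1$. The last assertion is Theorem \ref{thm:diagonal}.
\end{proof}

By Theorem \ref{thm:bound}, every realizable group has $\rk G_m\le N/2$. Theorem \ref{thm:ranktwo} is therefore a complete
classification for $N\le5$. We write out the case of surfaces.

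\begin{cor}
Let $d\ge3$ and $m=d-1$. A finite abelian group acts faithfully and linearly on a smooth surface of degree $d$ in $\PP^3$
if and only if it embeds in one of the following groups:
\begin{gather*}
\ZZ/(m-1)(m^2+1),\quad \ZZ/(m^3+1),\quad \ZZ/m(m^2-1),\quad \ZZ/m^2d,\quad \ZZ/m^3,\\
\ZZ/(m^2-1)\oplus\ZZ/(m-1),\quad \ZZ/(m^2-1)\oplus\ZZ/d,\quad \ZZ/md\oplus\ZZ/d,\quad \ZZ/md\oplus\ZZ/m,\\
(\ZZ/d)^3,\qquad \ZZ/km\oplus\ZZ/(m/k)\quad(k\mid m),\\
(\ZZ/2)^4\ \text{ and }\ (\ZZ/2)^2\oplus\ZZ/(d-2)\quad(d\text{ even}).
\end{gather*}
\end{cor}
\begin{proof}
In Theorem \ref{thm:ranktwo} we may assume $|\ba|=4-\ell_1-\ell_2$. For $(\ell_1,\ell_2)=(0,0)$, the list $\ba$ is any
partition of $4$. For $(1,0)$ it is $(2,1)$ or $(1,1,1)$. For $(2,0)$ and $(1,1)$ it is $(1,1)$. For $(3,0)$ and $(2,1)$ it is
$(1)$, and the last case requires $k_1k_2\mid m$. Computing $D(\ba)$ in each case and adding the groups of Theorem
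\ref{thm:diagonal}(ii) gives the list.
\end{proof}

\section{Application to Bin Packing}\label{sec:packing}

We end with a family of groups of arbitrary rank for which sums of forks give the exact answer.

\begin{thm}\label{thm:packing}
Let $d-1=p^v$ with $p$ prime. Let $f_1,\dots,f_r\in\{1,\dots,v\}$, let $b_1>\dots>b_r\ge1$, and let $s\ge1$. Assume that
$N=s+\sum b_j$ is at least $3$ and prime to $d$. Then
\[
G=(\ZZ/d)^{s-1}\oplus\bigoplus_{j=1}^r\ZZ/p^{\,f_j+v(b_j-1)}
\]
is realizable for $(d,N)$ if and only if $\{1,\dots,r\}$ is a disjoint union of $s$ possibly empty sets $J$, each satisfying
$\sum_{j\in J}f_j\le v$.
\end{thm}
\begin{proof}
Given such sets, take the fork with data $(p^{f_j},b_j)_{j\in J}$ for each nonempty $J$, and $K_1$ for each empty one. By Remark
\ref{rmk:attach}, their sum realizes $G$.

Conversely, let $G\subset\Lin(V(F))$, and let $Z$ be the group of matrices that fix $F$ and induce elements of $G$. A commutator in
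$Z$ is a scalar in $\mu_d$ of determinant one. It is trivial because $\gcd(d,N)=1$. So we may diagonalize $Z$ and apply Proposition
\ref{prop:cycles}.

The map $A'\to\ZZ/d$ has kernel $(\ZZ/d)^{s-1}$. The element $\sum w_j'$ is killed by $d$ and maps to the generator $N$ of $\ZZ/d$.
Hence $A'\cong(\ZZ/d)^s$. It follows that all cycles have length one, and that their number $t$ is at least $s$. Therefore
\[
N=\sum_{i=1}^tN_i\ge\sum_{i=1}^t\big(L(P_i)+1\big)\ge L(G_m)+s=N.
\]
So $t=s$ and $N_i=L(P_i)+1$ for all $i$. Moreover $Q=\bigoplus P_i$ satisfies $L(Q)=L(G_m)$. Since $G_m\preceq Q$, this forces
$\rk(m^kQ)=\rk(m^kG_m)$ for every $k$. Hence
\[
Q\cong\bigoplus_{j=1}^r\ZZ/p^{\,f_j'+v(b_j-1)}\qquad\text{with } f_j\le f_j'\le v.
\]
Let $J_i$ index the cyclic factors belonging to $P_i$. The group $P_i$ has rank $|J_i|$ and a smooth system of $1+\sum_{j\in J_i}b_j$
weights. By Proposition \ref{prop:bound},
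\[
\sum_{j\in J_i}\big(f_j'+v(b_j-1)\big)\le v\Big(1+\sum_{j\in J_i}(b_j-1)\Big).
\]
Thus $\sum_{j\in J_i}f_j\le v$, and $J_1,\dots,J_s$ are the required sets.
\end{proof}

\begin{cor}
It is NP-hard to decide whether a finite abelian group $G$ is realizable for $(d,N)$. Here $d$ and the orders of the cyclic factors of
$G$ are given in binary, and $N$ may be given in unary. This remains true when $d-1$ is required to be a power of $2$.
\end{cor}
\begin{proof}
Deciding whether items of integer sizes $f_1,\dots,f_r\le v$ fit into $s\le r$ bins of capacity $v$ is NP-complete, even when all numbers
are written in unary \cite[Section 4.2 and Problem SR1]{GJ}. Given an instance, put $d=2^v+1$ and $b_j=r+1-j$ for $j\ge2$. Choose the least
$b_1\ge r$ for which $N=s+\sum b_j$ is a power of $2$ greater than $2$. Then $N=O(r^2)$ and $\gcd(d,N)=1$. The group of Theorem
\ref{thm:packing} can be written down in polynomial time, and it is realizable exactly when the items fit.
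\end{proof}

\end{document}
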